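\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ec}{E_{W|\mathcal{X}_n}}

\title{A Short Proof of Bootstrap Moment Consistency\\ for Semiparametric M-Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bootstrap standard errors are justified by the convergence of bootstrap moments. For semiparametric M-estimators and exchangeable weights, Cheng (2015) derived this convergence from a quadratic bound on the criterion and two maximal inequalities. We give a short, self-contained proof of that theorem. The inequality that defines a maximizer bounds a truncated moment of the estimation error, and one integration removes the truncation. The proof needs no partition of the parameter space, no tail probability estimate and no auxiliary lemma. We also verify the bootstrap maximal inequality in a few lines, under a weaker condition on the weights.
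\end{abstract}

\section{Introduction}

The asymptotic variance of a semiparametric estimator usually depends on an infinite dimensional nuisance parameter, and it is often estimated by the bootstrap. Cheng and Huang (2010) showed that the exchangeably weighted bootstrap recovers the limit law of the Euclidean part of an M-estimator. Since weak convergence does not control moments, the variance estimate needs a further argument. Cheng (2015, Theorem 1) supplied it, building on the moment convergence results of Nishiyama (2010) and Kato (2011).

Cheng's proof uses the peeling method of van der Vaart and Wellner (1996, Theorem 3.2.5), which remains a standard tool; see, e.g., van der Laan (2026). The parameter space is cut into dyadic shells. The event that the estimator lies in a given shell is covered by two deviation events, their probabilities are bounded by Markov's inequality, and the bounds are summed with geometric weights. The conclusion is then drawn from an adaptation, stated without proof, of Lemma 2.1 of Kato (2011).

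In this paper we work with moments throughout. Let $R$ be $\sqrt n$ times the larger of the errors of the original and bootstrap estimators, and let $q$ be the order of the maximal inequalities. The hypotheses give directly
\[
E\big[R^{2q}1\{R\le t\}\big]\le Ct^q\qquad\text{for all }t>0 .
\]
Integrating against $t^{r-2q-1}dt$ bounds $ER^r$ for $r<q$, and this handles both estimators at once. An approximation of the test function finishes the proof.

The ingredients are classical. Comparing the criterion at the estimator and at the true value is the usual ``basic inequality'' of M-estimation. Integral relations between truncated moments are in Feller (1971, Section VIII.9), and our integral is a continuous counterpart of the sum over shells. The last step is a form of the uniform integrability argument that Kato (2011) used for the bootstrap. The simplification comes from taking the $L_q$ norm of the basic inequality itself, so that the passage from moments to probabilities and back disappears. We know of no earlier proof of the theorem along these lines.

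\section{Preliminary}

\subsection{Semiparametric M-Estimation}

The data $\mathcal X_n=(X_1,\dots,X_n)$ are i.i.d.\ with law $P_X$ and empirical measure $\Pn$. The parameter of interest is $\theta\in\Theta\subset\mathbb R^d$, and the nuisance parameter $\eta$ lies in a space $\mathcal H$ with distance $d_{\mathcal H}$. Given a criterion $m(\theta,\eta)(x)$, let $(\theta_0,\eta_0)$ and $(\widehat\theta,\widehat\eta)$ maximize $P_Xm(\theta,\eta)$ and $\Pn m(\theta,\eta)$, respectively, over $\Theta\times\mathcal H$. We write
\[
f_{\theta,\eta}=m(\theta,\eta)-m(\theta_0,\eta_0),\qquad
D(\theta,\eta)=\big\{\|\theta-\theta_0\|^2+d_{\mathcal H}^2(\eta,\eta_0)\big\}^{1/2}.
\]

\subsection{Exchangeably Weighted Bootstrap}

Let $W_{n1},\dots,W_{nn}$ be random weights independent of the data. Put $\Pn^*f=n^{-1}\sum_iW_{ni}f(X_i)$, and let $(\widehat\theta^*,\widehat\eta^*)$ maximize $\Pn^*m(\theta,\eta)$ over $\Theta\times\mathcal H$. As in Cheng (2015), the maximizers are taken to exist, and they and the suprema below are taken to be measurable. Joint expectation is written $E_{XW}$, and expectation given the data is written $\Ec$. The customary conditions on the weights are those of Pr{\ae}stgaard and Wellner (1993):
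\begin{enumerate}
\item[W1.] The weights are exchangeable for each $n$.
\item[W2.] They are nonnegative and sum to $n$.
\item[W3.] $\limsup_n\int_0^\infty P_W(W_{n1}>u)^{1/2}\,du<\infty$.
\item[W4.] $\limsup_n\sup_{u\ge\lambda}u^2P_W(W_{n1}>u)\to0$ as $\lambda\to\infty$.
\item[W5.] $n^{-1}\sum_i(W_{ni}-1)^2\to c^2$ in probability, for a constant $c>0$.
\end{enumerate}
Efron's multinomial weights satisfy them with $c=1$.

Let $T_n^*=(\sqrt n/c)(\widehat\theta^*-\widehat\theta)$, and let $T\sim N(0,\Sigma)$, where $\Sigma$ is the asymptotic variance of $\sqrt n(\widehat\theta-\theta_0)$. The bootstrap is \emph{distribution consistent} if the conditional law of $T_n^*$ converges weakly, in $P_X$-probability, to the law of $T$. We use this property in the form
\begin{equation}\label{dist}
\Ec\, g(T_n^*)\overset{P_X}{\longrightarrow}Eg(T)\qquad\text{for each bounded Lipschitz function }g .
\end{equation}
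The bootstrap estimate of $\Sigma$ is $\widehat\Sigma^*=\Ec\, T_n^*(T_n^*)'$.

\section{Main Result: Bootstrap Moment Consistency}

Write $\Gn=\sqrt n(\Pn-P_X)$ and $\Gn^*=\sqrt n(\Pn^*-\Pn)$. Let $\|\cdot\|_{\cN_\delta}$ be the supremum norm over
\[
\cN_\delta=\{f_{\theta,\eta}:(\theta,\eta)\in\Theta\times\mathcal H,\ \|\theta-\theta_0\|\le\delta,\ d_{\mathcal H}(\eta,\eta_0)\le\delta\}.
\]
The next two conditions are Cheng's, with the constants named and with $q$ for the exponent called $p'$ there.
\begin{enumerate}
\item[M1.] There is $\kappa>0$ such that $P_Xf_{\theta,\eta}\le-\kappa D^2(\theta,\eta)$ on $\Theta\times\mathcal H$.
\item[M2.] There are $q>1$ and $K<\infty$ such that, for all $n$ and all $\delta>0$,
\begin{align}
\big(E_X\|\Gn\|_{\cN_\delta}^q\big)^{1/q}&\le K\delta,\label{max1}\\
\big(E_{XW}\|\Gn^*\|_{\cN_\delta}^q\big)^{1/q}&\le K\delta.\label{max2}
\end{align}
\end{enumerate}

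\begin{theorem}\label{main}
Assume M1, M2 and \eqref{dist}. Let $1\le p<q$, and let $\rho:\mathbb R^d\to\mathbb R$ be continuous, with $|\rho(x)|\le K_1+K_2\|x\|^p$ for some constants $K_1,K_2$. Then
\begin{equation}\label{concl}
\Ec\,\rho(T_n^*)\longrightarrow E\rho(T)
\end{equation}
in $L_1(P_X)$, and hence in $P_X$-probability.
\end{theorem}

The whole proof is in Appendix A.1. The statement contains Theorem 1 of Cheng (2015). That theorem also takes $p$ to be an integer, and assumes W1--W5 and root-$n$ rates for $\widehat\eta$ and $\widehat\eta^*$ (Condition M3). We do not need these assumptions. The weight conditions serve only to obtain \eqref{dist} and \eqref{max2} in applications, and the rates follow from \eqref{moment} below.

One normalization needs care. Applying \eqref{concl} to $x\mapsto\rho(cx)$ gives
\[
\Ec\,\rho\big(\sqrt n(\widehat\theta^*-\widehat\theta)\big)\overset{P_X}{\longrightarrow}E\rho(cT).
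\]
Cheng prints this limit as $E\rho(T)$. The two agree when $c=1$. For other values of $c$, the factor is already forced by \eqref{dist}, and it is present in Cheng's definition of $\widehat\Sigma^*$.

The choices $\rho(x)=x_jx_k$ give variance consistency.

\begin{corollary}\label{var}
If M1, M2 and \eqref{dist} hold with $q>2$, then $\widehat\Sigma^*\overset{P_X}{\longrightarrow}\Sigma$.
\end{corollary}

The remainder of this section and Section 4 are complements, and are not used in proving Theorem~\ref{main}. In applications one wants to deduce \eqref{max2} from \eqref{max1}. Cheng does this through symmetrization, an $L_p$ multiplier inequality and L\'evy's inequality. The following proposition, proved in Appendix A.2, replaces those steps.

\begin{proposition}\label{mult}
Assume W1, W2 and \eqref{max1}. Let $s=\max(q,2)$, and suppose that
\begin{equation}\label{weights}
B=\sup_n\int_0^\infty P_W(W_{n1}>u)^{1/s}\,du<\infty .
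\end{equation}
Then \eqref{max2} holds with $(1+B)K$ in place of $K$.
\end{proposition}

Cheng asks that $W_{n1}^q$ satisfy W3 and W4. Since $W_{n1}\le n$, the first requirement gives $P_W(W_{n1}>u)\le Cu^{-2q}$ for all $n$. This implies \eqref{weights} because $2q>s$, so every scheme that meets Cheng's condition is covered. By Markov's inequality, \eqref{weights} also holds whenever the weights have bounded moments of some order above $s$. As \eqref{max1} persists when $q$ is lowered, $2+\epsilon$ moments of the weights suffice for Corollary~\ref{var}, whereas Cheng's condition requires more than four.

\section{The Normal Location Model}

This example illustrates the conditions and shows that the range $p<q$ cannot be enlarged in general. Let $X_i\sim N(0,1)$, $\Theta=\mathbb R$ and $m(\theta)(x)=\theta x-\theta^2/2$, with no nuisance parameter. Then M1 holds with $\kappa=1/2$. For weights satisfying W1--W5 with $c=1$,
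\[
\widehat\theta=\bar X_n,\qquad
\|\Gn\|_{\cN_\delta}=\delta\sqrt n\,|\bar X_n|,\qquad
\|\Gn^*\|_{\cN_\delta}=\delta|T_n^*| .
\]
Efron's weights have bounded moments of all orders, so Proposition~\ref{mult} gives M2 for every $q$. Condition \eqref{dist}, with $\Sigma=1$, is the bootstrap central limit theorem for the mean (Bickel and Freedman, 1981, Theorem 2.1). Hence all bootstrap moments are consistent.

Now fix $q>2$. With probability $n^{-q/2}$, discard Efron's weights and put the whole weight $n$ on one uniformly chosen observation. This preserves W1, W2, W5 and \eqref{dist}. It also preserves W3 and W4, since $E_WW_{n1}^{1+q/2}$ increases by at most $1$. The exceptional event contributes $n^{-1}\sum_i|X_i-\bar X_n|^q$ to $\Ec|T_n^*|^q$. This term has bounded mean, so M2 still holds with exponent $q$. It also converges in probability to $E|T|^q$. Thus $\Ec|T_n^*|^q\to2E|T|^q$ in probability, and \eqref{concl} fails at $p=q$.

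\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proof of Theorem~\ref{main}}

Fix $r\in(p,q)$. Put $R=\sqrt n\max\{D(\widehat\theta,\widehat\eta),D(\widehat\theta^*,\widehat\eta^*)\}$, $\widehat f=f_{\widehat\theta,\widehat\eta}$ and $\widehat f^*=f_{\widehat\theta^*,\widehat\eta^*}$. The estimators are maximizers, so $\Pn\widehat f\ge0$ and $\Pn^*\widehat f^*\ge0$. Together with M1, this gives
\[
\kappa nD^2(\widehat\theta,\widehat\eta)\le\sqrt n\,\Gn\widehat f,\qquad
\kappa nD^2(\widehat\theta^*,\widehat\eta^*)\le\sqrt n\,(\Gn+\Gn^*)\widehat f^* .
\]
When $R\le t$, both $\widehat f$ and $\widehat f^*$ belong to $\cN_{t/\sqrt n}$. Hence, for every $t>0$,
\[
\kappa R^2\,1\{R\le t\}\le\sqrt n\,\big(\|\Gn\|_{\cN_{t/\sqrt n}}+\|\Gn^*\|_{\cN_{t/\sqrt n}}\big).
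\]
By M2 the right side has $L_q$ norm at most $2Kt$, so $E_{XW}[R^{2q}1\{R\le t\}]\le(2Kt/\kappa)^q$. On the event $\{R\ge1\}$ we have $R^r=(2q-r)\int_R^\infty R^{2q}\,t^{r-2q-1}dt$. Tonelli's theorem therefore yields
\begin{equation}\label{moment}
E_{XW}R^r\le1+(2q-r)\int_1^\infty E_{XW}\big[R^{2q}1\{R\le t\}\big]\,t^{r-2q-1}dt
\le1+\frac{2q-r}{q-r}\Big(\frac{2K}{\kappa}\Big)^q .
\end{equation}

Let $w(x)=1+\|x\|^r$. Since $\|T_n^*\|\le2R/c$, \eqref{moment} shows that $\sup_nE_{XW}w(T_n^*)<\infty$. The function $\rho/w$ is continuous and vanishes at infinity. Given $\epsilon>0$, it is therefore uniformly within $\epsilon$ of a smooth function $h$ with compact support. Then $g=wh$ is bounded and Lipschitz, and $|\rho-g|\le\epsilon w$. Consequently
\[
E_X\big|\Ec\,\rho(T_n^*)-E\rho(T)\big|
\le E_X\big|\Ec\, g(T_n^*)-Eg(T)\big|+\epsilon\big\{E_{XW}w(T_n^*)+Ew(T)\big\}.
\]
The first term on the right tends to zero by \eqref{dist} and bounded convergence. Let $n\to\infty$ and then $\epsilon\to0$. \hfill$\Box$

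\subsection{Proof of Proposition~\ref{mult}}

We write each weight as an integral of indicators. This is the device behind the classical $L_1$ multiplier inequality; see Gin\'e and Zinn (1984) and Ledoux and Talagrand (1991, Chapter 10). Han and Wellner (2019, Corollary 1) give an $L_1$ bound of the same form as ours for dependent weights.

Put $Z_if=f(X_i)-P_Xf$ and $I_u=\{i:W_{ni}>u\}$. By W2,
\[
\Gn+\Gn^*=\frac1{\sqrt n}\sum_{i=1}^nW_{ni}Z_i=\frac1{\sqrt n}\int_0^\infty\sum_{i\in I_u}Z_i\,du .
\]
Given the weights, the inner sum has the law of $\sqrt k\,\mathbb G_k$ with $k=|I_u|$, and it is zero if $k=0$. With $V_u=|I_u|/n$, Minkowski's integral inequality and \eqref{max1} give
\[
\big(E_{XW}\|\Gn+\Gn^*\|_{\cN_\delta}^q\big)^{1/q}\le K\delta\int_0^\infty\big(E_WV_u^{q/2}\big)^{1/q}du .
\]
The integrand is at most $(E_WV_u)^{1/s}$. This follows from $0\le V_u\le1$ if $q\ge2$, and from Jensen's inequality if $q<2$. By W1, $E_WV_u=P_W(W_{n1}>u)$, so the right side is at most $BK\delta$. The triangle inequality and \eqref{max1} complete the proof. \hfill$\Box$

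\end{document}
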